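# A short proof of stationary scattering theory for repulsive Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Itakura's stationary scattering theorems for $-\frac12\Delta-\frac12|x|^\alpha+q$, $0<\alpha<2$. They assert the existence and unitarity of the stationary wave operators and of the scattering matrix, and they describe all generalized eigenfunctions of minimal growth. After a change of variables, one elementary energy inequality yields the asymptotics of all solutions of minimal growth, the limiting absorption principle, and convergence on spheres. The required uniqueness theorem is also proved. No commutator estimates or microlocal tools are used.

## 1. The theorem

### Setting

Let $d\ge1$ and $0<\alpha<2$. Write $x=r\omega$ with $\omega\in\mathbb S=\mathbb S^{d-1}$, and put
$$
\gamma=1+\frac\alpha2,\qquad \nu=\frac{d-1+\alpha/2}{2},\qquad f=1+\frac{\max(r,1)^{1-\alpha/2}-1}{1-\alpha/2}.
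$$
Let $H=-\frac12\Delta-\frac12r^\alpha+q$, where $q$ is real and measurable and
$$
|q|\le Cf^{-1-\rho}\quad\text{for some }\rho>0. \tag{1}
$$
The potential is locally bounded and at least $-C(1+r^2)$. Hence $H$ is essentially self-adjoint on $C_0^\infty(\mathbb R^d)$, by the Faris–Lavine theorem [RS]. Put $R(z)=(H-z)^{-1}$.

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathfrak h=L^2(\mathbb S)$, and $(\phi,\psi)=\int\bar\phi\psi\,dx$. Both products are antilinear in the first entry. With $\Omega_n=\{2^n\le f<2^{n+1}\}$, the Agmon–Hörmander space $\mathcal B$ and its dual $\mathcal B^*$ have the norms
$$
\|\psi\|_{\mathcal B}=\sum_{n\ge0}2^{n/2}\|\psi\|_{L^2(\Omega_n)},\qquad
\|\phi\|_{\mathcal B^*}=\sup_{n\ge0}2^{-n/2}\|\phi\|_{L^2(\Omega_n)}.
$$
The subspace $\mathcal B_0^*$ is defined by $2^{-n/2}\|\phi\|_{L^2(\Omega_n)}\to0$. With $H$ acting in the sense of distributions, let
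$$
\mathcal D_z=\{\phi\in\mathcal B^*:(H-z)\phi\in\mathcal B\},\qquad
\mathcal E_\lambda=\{\phi\in\mathcal B^*:(H-\lambda)\phi=0\}.
$$

Let $J$ be the least integer with $(J+1)\alpha>\gamma$. For $\lambda\in\mathbb R$ define the phase
$$
\theta=\frac{r^\gamma}{\gamma}+\lambda f+\sum_{j=2}^J\binom{1/2}{j}(2\lambda)^j\int_1^r s^{(1/2-j)\alpha}\,ds. \tag{2}
$$
The sum is empty when $\alpha>2/3$. Fix a smooth function $\chi(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. The outgoing and incoming waves with amplitude $\xi\in\mathfrak h$ are
$$
\phi_\lambda^\pm[\xi]=c_\pm^{-1}\chi(r)\,r^{-\nu}e^{\pm i\theta}\xi(\pm\omega),\qquad c_\pm=\sqrt{2\pi}\,e^{\pm i\pi\nu/(2\gamma)}. \tag{3}
$$
Finally, for $r>2$ let $A=-i\nabla f\cdot\nabla-\frac i2\Delta f$, and let $a_0(x)$ be any measurable function tending to $1$ as $|x|\to\infty$.

**Theorem.** *Assume (1), and let $\lambda\in\mathbb R$.*

**(a) Resolvent asymptotics.** *For $\psi\in\mathcal B$, the limits $R(\lambda\pm i0)\psi=\lim_{\varepsilon\downarrow0}R(\lambda\pm i\varepsilon)\psi$ exist in $H^2_{\rm loc}$ and in the weak-star topology of $\mathcal B^*$. There are unique bounded operators $\mathscr F^\pm(\lambda):\mathcal B\to\mathfrak h$ such that*
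$$
R(\lambda\pm i0)\psi\mp2\pi i\,\phi_\lambda^\pm[\mathscr F^\pm(\lambda)\psi]\in\mathcal B_0^*. \tag{4}
$$
*They are surjective and strongly continuous in $\lambda$, and*
$$
\|\mathscr F^\pm(\lambda)\psi\|^2=\frac1{2\pi i}\bigl(\psi,R(\lambda+i0)\psi-R(\lambda-i0)\psi\bigr). \tag{5}
$$

**(b) Generalized eigenfunctions.** *Given any one of $\phi\in\mathcal E_\lambda$, $\xi_+\in\mathfrak h$, $\xi_-\in\mathfrak h$, there is a unique choice of the other two such that*
$$
\phi-\phi_\lambda^+[\xi_+]-\phi_\lambda^-[\xi_-]\in\mathcal B_0^*. \tag{6}
$$
*They satisfy $\phi=\mathscr F^\pm(\lambda)^*\xi_\pm$ and, in $\mathfrak h$,*
$$
\xi_\pm=\pm\frac{c_\pm}2\lim_{T\to\infty}\frac1T\int_T^{2T}r^\nu e^{\mp i\theta}\,[(A\pm a_0)\phi](\pm r\,\cdot)\,df. \tag{7}
$$
*The maps $\mathscr F^\pm(\lambda)^*:\mathfrak h\to\mathcal E_\lambda$ are isomorphisms. For smooth $\xi$, the function $\psi_\lambda^\pm[\xi]=(H-\lambda)\phi_\lambda^\pm[\xi]$ lies in $\mathcal B$, and*
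$$
\mathscr F^\pm(\lambda)^*\xi=\phi_\lambda^\pm[\xi]-R(\lambda\mp i0)\psi_\lambda^\pm[\xi]. \tag{8}
$$

**(c) Scattering matrix.** *There is a unique operator $S(\lambda)$ on $\mathfrak h$ with $\mathscr F^+(\lambda)=S(\lambda)\mathscr F^-(\lambda)$. It is unitary and strongly continuous in $\lambda$, and $\xi_+=S(\lambda)\xi_-$ in (b).*

**(d) Wave operators.** *The maps $(\mathcal F^\pm\psi)(\lambda)=\mathscr F^\pm(\lambda)\psi$ extend to unitary operators $L^2(\mathbb R^d)\to L^2(\mathbb R;\mathfrak h)$. They satisfy $\mathcal F^\pm H=\Lambda\mathcal F^\pm$, where $\Lambda$ is multiplication by $\lambda$.*

**(e) Limits on spheres.** *For each $r>0$ the formula*
$$
(\mathscr F^\pm(\lambda,r)\psi)(\omega)=\pm\frac{c_\pm}{2\pi i}\,r^\nu e^{\mp i\theta}\,(R(\lambda\pm i0)\psi)(\pm r\omega)
$$
*defines a bounded operator $\mathcal B\to\mathfrak h$. If in addition*
$$
q\in C^1,\qquad |\nabla q|\le Cf^{-2}, \tag{9}
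$$
*then $\mathscr F^\pm(\lambda,r)\psi\to\mathscr F^\pm(\lambda)\psi$ in $\mathfrak h$ as $r\to\infty$, for every compactly supported $\psi\in L^2$.*

### Earlier work

Limiting absorption for potentials tending to $-\infty$ was studied by Jäger and Rejto [JR] and by Ben-Artzi [B]. Bony, Carles, Häfner and Michel [BCHM] proved time-dependent asymptotic completeness for repulsive Hamiltonians.

The stationary theory is due to Itakura [I3, Theorems 2.9, 2.11, 2.14 and Propositions 2.10, 2.12, 2.13]. He assumes (1), $q\in C^1$ and $|\nabla q|\le Cf^{-2-\rho}$. He treats $\alpha>2/3$, and remarks that smaller $\alpha$ requires a modified phase.

The Theorem contains all of these results, with the same normalizations. Itakura defines $\mathscr F^\pm(\lambda)$ on $C_0^\infty$ by the limit in (e), so his operators coincide with ours. His $a_0$ is one admissible choice. His smoothing of $f$ near the origin gives equivalent norms, and the cutoff in (3) only removes a singularity at the origin.

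His proof, the only earlier one I know, rests on three separate commutator arguments. They give Rellich's theorem [I1], the $\mathcal B\to\mathcal B^*$ resolvent bound [I2], and refined radiation condition bounds [I3, Appendix A]. Following [Is, GY, IS1], he then constructs the limit in (e), and finally proves (b) using the Helffer–Sjöstrand formula and weak compactness. Later work on related operators [AIIS, IS2] also starts from strong radiation condition bounds.

### What is new

The contribution is a simpler proof, which reverses this order. We first show that every $\phi\in\mathcal D_\lambda$ has an expansion (6), without using the resolvent. For each spherical harmonic this is a single integration, and an energy inequality (Lemma 1) controls the high harmonics. The same inequality gives limiting absorption, after which (a)–(d) follow from Green's formula and Stone's formula. A last application of it gives (e).

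Refined radiation bounds at complex energies are therefore not needed. As by-products, (a)–(d) hold with no differentiability of $q$, and all $0<\alpha<2$ are treated at once.

Several ingredients are classical in origin:

- The reduction to a vector-valued ordinary differential equation goes back to Jäger and Saitō; see [S].
- The energy in Lemma 1 is of the type used by Ikebe and Saitō [IkS].
- The functionals in Proposition 3 are adapted from Kato [K].
- Lemma 4 is a compactness argument in the manner of Eidus [E].
- Formula (21) is a boundary pairing, as in Melrose [M].

All of these are proved here in the form needed. Besides essential self-adjointness, we use only textbook facts: interior $H^2$ regularity for $\Delta$, the trace and compact embedding theorems, spherical harmonics, the spectral theorem, and the closed range theorem.

## 2. Reduction to a half-cylinder

Let $z$ range over a bounded subset of $\{\operatorname{Im}z\ge0\}$. Constants are uniform on this set. For $\phi\in\mathcal D_z$ and $\psi=(H-z)\phi$, put
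$$
t=r^\gamma/\gamma,\qquad w=r^\nu\phi,\qquad h=2r^{\nu-\alpha}\psi,\qquad D=\gamma^{-1}\nabla_{\mathbb S}.
$$
If $d=1$, then $\mathfrak h=\mathbb C^2$ and $D=0$. Interior regularity gives $\phi\in H^2_{\rm loc}$. We regard $w$ and $h$ as $\mathfrak h$-valued functions of $t$, and a prime denotes $\partial_t=r^{-\alpha/2}\partial_r$.

Polar coordinates give $r^\nu\Delta\phi=r^\alpha w''+r^{-2}(\Delta_{\mathbb S}-c_0)w$, where $c_0=\frac{(d-1)(d-3)}4-\frac\alpha4(1+\frac\alpha4)$. The equation therefore becomes
$$
w''+\kappa^2w-t^{-2}D^*Dw=Vw-h, \tag{10}
$$
where
$$
\kappa=\sqrt{1+2zr^{-\alpha}},\qquad V=2r^{-\alpha}q+c_0(\gamma t)^{-2}.
$$
Fix $t_0$ so large that $r\ge2$ and $|2zr^{-\alpha}|\le\frac12$ for $t\ge t_0/2$. There the principal square root satisfies $\operatorname{Re}\kappa\ge\frac12$ and $\operatorname{Im}\kappa\ge0$. Since $r^\alpha f\asymp t$, there is $\delta\in(0,1)$ such that
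$$
\kappa-1=O(t^{-\delta}),\qquad V,\ \kappa',\ t\kappa'',\ \theta'-\kappa,\ \theta''=O(t^{-1-\delta}). \tag{11}
$$
The statements about $\theta$ concern real $z=\lambda$. They hold because $\theta'$ is the Taylor polynomial of degree $J$ of $\kappa$ in the variable $r^{-\alpha}$.

**Spaces.** For functions of $t\ge t_0$ put
$$
M_T(u)=\frac1T\int_{t_0}^T\|u\|^2dt,\qquad \|u\|_{B^*}^2=\sup_{T>t_0}M_T(u),\qquad
\|g\|_B=\sum_{j\ge0}\Bigl(\int_{2^jt_0}^{2^{j+1}t_0}t\|g\|^2dt\Bigr)^{1/2}.
$$
Let $B_0^*$ consist of the $u\in B^*$ with $M_T(u)\to0$. Write $u\simeq\tilde u$ if $u-\tilde u\in B_0^*$. Summing over dyadic intervals gives $B\subset L^1\cap L^2$, $t^{-s}B^*\subset L^2$ for $s>\frac12$, and
$$
\int_{t_0}^\infty\|g\|\,\|u\|\,dt\le C\|g\|_B\|u\|_{B^*},\qquad \|t^{-1-\delta}u\|_B\le C\|u\|_{B^*}. \tag{12}
$$

We have $|\phi|^2dx=|w|^2df\,d\omega$ and $df=r^{-\alpha}dt$. Consequently
$$
f^{-1}|\phi|^2dx\asymp t^{-1}|w|^2dt\,d\omega,\qquad f|\psi|^2dx\asymp t|h|^2dt\,d\omega .
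$$
Each dyadic interval in $f$ meets boundedly many dyadic intervals in $t$, and conversely. So, outside a ball, $\phi\mapsto w$ identifies $\mathcal B^*,\mathcal B_0^*$ with $B^*,B_0^*$, and $\psi\mapsto h$ identifies $\mathcal B$ with $B$, with equivalent norms.

**Derivatives.** Test (10) against $w$ times the square of a cutoff in $t$. Integration by parts and Cauchy–Schwarz give, for $T\ge t_0$,
$$
\int_T^{2T}\bigl(\|w'\|^2+\|t^{-1}Dw\|^2\bigr)dt\le C\int_{T/2}^{4T}\bigl(\|w\|^2+\|h\|^2\bigr)dt .
$$
Hence
$$
\|w'\|_{B^*}+\|t^{-1}Dw\|_{B^*}\le C\bigl(\|\phi\|_{\mathcal B^*}+\|\psi\|_{\mathcal B}\bigr),\qquad \phi\in\mathcal B_0^*\ \Rightarrow\ w'\in B_0^*. \tag{13}
$$

**Green's formula.** For $\phi,\tilde\phi\in H^2_{\rm loc}$ it reads
$$
\int_{|x|<r}\bigl(\bar\phi\,H\tilde\phi-\overline{H\phi}\,\tilde\phi\bigr)dx=\tfrac12\bigl(\langle w',\tilde w\rangle-\langle w,\tilde w'\rangle\bigr)(t). \tag{14}
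$$
In particular,
$$
\operatorname{Im}\langle w,w'\rangle(t)=-2\operatorname{Im}z\int_{|x|<r}|\phi|^2dx-2\operatorname{Im}\int_{|x|<r}\bar\phi\psi\,dx. \tag{15}
$$

## 3. The energy inequality

Let $w$ be any function that is $H^2$ on bounded parts of $[t_0,\infty)\times\mathbb S$. For a complex $C^1$ function $k(t,\omega)$, define $y=(v,p)$ and $g=(g_1,g_2)$ by
$$
\begin{aligned}
v&=w'-ikw,& g_1&=w''+(k^2-ik')w-t^{-2}D^*Dw,\\
p&=t^{-1}Dw,& g_2&=it^{-1}(Dk)w .
\end{aligned} \tag{16}
$$

**Lemma 1.** *Suppose $\operatorname{Im}k\ge-\eta(t)$, where $0\le\eta\le1/(8t)$ and $\int_{t_0}^\infty\eta\,dt\le1$. For $T>t_0$ put $\mu(t)=t/(t+T)$. Then*
$$
\tfrac14M_T(y)\le\int_{t_0}^\infty\mu'\|y\|^2dt\le C\Bigl(\liminf_{t\to\infty}\|v\|^2+\frac{\|p(t_0)\|^2}{T}+\int_{t_0}^\infty\mu\|g\|\,\|y\|\,dt\Bigr), \tag{17}
$$
*where $C$ depends only on $t_0$.*

*Proof.* The first inequality holds because $\mu'=T/(t+T)^2\ge1/(4T)$ for $t\le T$. The definitions give
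$$
v'=-ikv+t^{-1}D^*p+g_1,\qquad p'=(ik-t^{-1})p+t^{-1}Dv+g_2. \tag{18}
$$
In the derivative of $G=\|v\|^2-\|p\|^2$, the terms containing $D$ and $D^*$ cancel. Thus
$$
G'\ge-2\eta\|y\|^2+\frac2t\|p\|^2-2\|g\|\,\|y\|,
\qquad\text{and so}\qquad
G'+2\eta G\ge\frac3{2t}\|p\|^2-2\|g\|\,\|y\| .
$$
Let $\sigma=\exp\bigl(2\int_{t_0}^t\eta\bigr)\in[1,e^2]$. Since $\mu/t\ge\mu'$,
$$
(\sigma\mu G)'\ge\tfrac12\mu'\|y\|^2-2e^2\mu\|g\|\,\|y\| .
$$
Integrate from $t_0$ to $s$. The boundary terms are at most $e^2\|v(s)\|^2+(t_0/T)\|p(t_0)\|^2$. Now let $s\to\infty$ along a sequence realizing the lower limit. ∎

Until Section 7 we take $k=\kappa$ and $\eta=0$. For $\phi\in\mathcal D_z$, formulas (10)–(13) then give
$$
y\in B^*,\qquad g_1=(V-i\kappa')w-h\in B,\qquad g_2=0. \tag{19}
$$

## 4. Incoming and outgoing amplitudes

Let $P_N$ be the orthogonal projection onto the spherical harmonics of degree at most $N$. If $d=1$, let $P_N=1$.

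**Proposition 2.** *Let $\lambda\in\mathbb R$ and $\phi\in\mathcal D_\lambda$. There are $b_\pm\in\mathfrak h$ such that*
$$
w\simeq e^{i\theta}b_++e^{-i\theta}b_-,\qquad w'\simeq ie^{i\theta}b_+-ie^{-i\theta}b_-. \tag{20}
$$
*The first relation determines $b_\pm$, and $\|b_+\|^2+\|b_-\|^2=\lim_{T\to\infty}M_T(w)$. Moreover, for each $N$, $P_N(w-e^{i\theta}b_+-e^{-i\theta}b_-)\to0$ as $t\to\infty$.*

*Proof.* By (18),
$$
(e^{i\theta}P_Nv)'=e^{i\theta}P_N\bigl(i(\theta'-\kappa)v+t^{-2}D^*Dw+g_1\bigr).
$$
Since $P_ND^*D$ is bounded, the right side lies in $B\subset L^1$. Hence $e^{i\theta}P_Nv$ has a limit $\beta_N$, and $\|\beta_N\|^2=\lim M_T(P_Nv)\le\|v\|_{B^*}^2$. Also $P_N\beta_K=\beta_N$ for $K>N$. Therefore $\beta_N=P_N\beta$ for a single $\beta\in\mathfrak h$.

Apply Lemma 1 to $(P_K-P_N)w$ and let $K\to\infty$. The projections commute with $\kappa$ and $D^*D$, so they do not increase $\|p\|$, $\|y\|$ or $\|g\|$. We obtain
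$$
M_T\bigl((1-P_N)v\bigr)\le C\Bigl(\|(1-P_N)\beta\|^2+\frac{\|p(t_0)\|^2}T+\int_{t_0}^\infty\mu\|g\|\,\|y\|\,dt\Bigr).
$$
The last two terms tend to $0$ as $T\to\infty$, by (12), (19) and dominated convergence. Since $P_N(v-e^{-i\theta}\beta)\to0$, it follows that
$$
\limsup_{T\to\infty}M_T(v-e^{-i\theta}\beta)\le C\|(1-P_N)\beta\|^2 .
$$
Let $N\to\infty$ and write $\beta=-2ib_-$. Then $w'-i\kappa w\simeq-2ie^{-i\theta}b_-$.

The same argument for $\bar\phi$ gives, after conjugation, $w'+i\kappa w\simeq2ie^{i\theta}b_+$ for some $b_+$. Add and subtract, and use $\kappa\to1$. This proves (20) and the assertion about $P_N$.

Finally, $e^{2i\theta}=\frac1{2i}(e^{2i\theta})'+o(1)$, so its averages tend to zero. Hence $M_T(e^{i\theta}b_++e^{-i\theta}b_-)\to\|b_+\|^2+\|b_-\|^2$ for arbitrary $b_\pm$. This gives the norm identity and uniqueness. ∎

For $\phi\in\mathcal D_\lambda$ define
$$
\xi_\pm(\phi)(\omega)=c_\pm b_\pm(\pm\omega).
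$$
These are the unique vectors satisfying (6). They are linear in $\phi$, and $\|\xi_\pm(\phi)\|\le C\|\phi\|_{\mathcal B^*}$.

Let $\phi,\tilde\phi\in\mathcal D_\lambda$. Insert (20) into (14), average over $t_0<t<T$, and let $T\to\infty$. The cross terms cancel, and we obtain
$$
\bigl(\phi,(H-\lambda)\tilde\phi\bigr)-\bigl((H-\lambda)\phi,\tilde\phi\bigr)
=\frac1{2\pi i}\Bigl(\langle\xi_+(\phi),\xi_+(\tilde\phi)\rangle-\langle\xi_-(\phi),\xi_-(\tilde\phi)\rangle\Bigr). \tag{21}
$$

## 5. Uniqueness and limiting absorption

**Proposition 3.** *If $\phi\in\mathcal E_\lambda$, then $\|\xi_+(\phi)\|=\|\xi_-(\phi)\|$. If these vanish, then $\phi=0$.*

*Proof.* The first assertion is (21) with $\tilde\phi=\phi$. Suppose the amplitudes vanish, so that $w,w'\in B_0^*$. For $m=0,1,2,\dots$ put $u=t^mw$ and
$$
n_m=\|u'\|^2+\|u\|^2,\qquad E_m=t^2\|u'\|^2+\bigl(t^2\kappa^2+m(m+1)\bigr)\|u\|^2-\|Du\|^2 .
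$$
Equation (10) becomes $t^2u''-2mtu'+(t^2\kappa^2+m(m+1))u-D^*Du=t^2Vu$. Hence
$$
E_m'=(4m+2)t\|u'\|^2+(t^2\kappa^2)'\|u\|^2+2t^2\operatorname{Re}\langle u',Vu\rangle\ge2t(1-Ct^{-\delta})\,n_m, \tag{22}
$$
with $C$ independent of $m$. So there is $t_1$ such that $E_m'\ge tn_m$ on $[t_1,\infty)$ for all $m$. Note also that $E_m\le t^2(1+C_mt^{-\delta})n_m$.

Suppose that $\liminf_{t\to\infty}n_m=0$, as is true for $m=0$. If $E_m$ were positive at some point of $[t_1,\infty)$, it would stay positive, and (22) would give $(\log E_m)'\ge2/t-C_m't^{-1-\delta}$. Then $E_m\ge ct^2$ for large $t$, with $c>0$, contradicting $\liminf n_m=0$.

Thus $E_m\le0$ on $[t_1,\infty)$, and therefore $\int_{t_1}^\infty tn_m\,dt\le-E_m(t_1)<\infty$. Since $n_{m+1}\le3t^2n_m$, it follows that $\liminf n_{m+1}=0$. By induction, for all $m$ and all $t\ge t_1$,
$$
m(m+1)\|w\|^2-\|Dw\|^2\le t^{-2m}E_m\le0 .
$$
Letting $m\to\infty$ shows that $\phi$ has compact support.

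Now $\phi\in H^2(\mathbb R^d)$ and $|\Delta\phi|\le C|\phi|$. We finish with the simplest Carleman argument. For $\tau>0$ and $U=e^{\tau x_1}\phi$, we have $e^{\tau x_1}\Delta\phi=(\Delta+\tau^2)U-2\tau\partial_1U$. The symbol of $\Delta+\tau^2$ is real and that of $\partial_1$ is imaginary. Plancherel's theorem and Poincaré's inequality therefore give
$$
2\tau\|\partial_1U\|_{L^2}\le\|e^{\tau x_1}\Delta\phi\|_{L^2}\le C\|U\|_{L^2}\le C'\|\partial_1U\|_{L^2},
$$
with $C'$ independent of $\tau$. For large $\tau$ this forces $U=0$. ∎

Call $\phi\in\mathcal D_z$ *outgoing* if $v=w'-i\kappa w\in B_0^*$. For real $z$ this means $\xi_-(\phi)=0$. By Proposition 3, the equation $(H-\lambda)\phi=\psi$ has at most one outgoing solution. For $\operatorname{Im}z>0$ and $\psi\in\mathcal B$, the function $R(z)\psi\in L^2\subset\mathcal B_0^*$ is outgoing by (13).

**Lemma 4.** *Let $z_n\to\lambda\in\mathbb R$ with $\operatorname{Im}z_n\ge0$. Let $\phi_n\in\mathcal D_{z_n}$ be outgoing and bounded in $\mathcal B^*$, and suppose $\psi_n=(H-z_n)\phi_n\to\psi$ in $\mathcal B$. Then $\phi_n$ converges in $H^2_{\rm loc}$ to an outgoing solution of $(H-\lambda)\phi=\psi$. If $\psi=0$, then $\|\phi_n\|_{\mathcal B^*}\to0$.*

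*Proof.* By interior regularity and compact embedding, every subsequence has a further subsequence converging in $L^2_{\rm loc}$. By the equation, it then converges in $H^2_{\rm loc}$. Its limit $\phi\in\mathcal B^*$ solves $(H-\lambda)\phi=\psi$.

Along this subsequence $p_n(t_0)\to p(t_0)$, by the trace theorem. Also $g_n\to g$ in $B$. Indeed, in (19) we have $h_n\to h$ in $B$, while $(V-i\kappa_n')w_n$ converges locally and has uniformly small tails in $B$ by (11). By (13), the $y_n$ are bounded in $B^*$. Since $\liminf_{t\to\infty}\|v_n\|=0$, Lemma 1 and (12) give
$$
M_T(y_n)\le C\bigl(T^{-1}\|p_n(t_0)\|^2+\|\mu g_n\|_B\bigr). \tag{23}
$$
Let $n\to\infty$ and then $T\to\infty$. As $\|\mu g\|_B\to0$ by dominated convergence, $\phi$ is outgoing. It is therefore unique, and the whole sequence converges.

If $\psi=0$, then $\phi=0$, and (23) gives $\|v_n\|_{B^*}\to0$. By (15),
$$
\operatorname{Re}\kappa_n\,\|w_n\|^2+\operatorname{Im}\langle w_n,v_n\rangle=\operatorname{Im}\langle w_n,w_n'\rangle\le2\|\phi_n\|_{\mathcal B^*}\|\psi_n\|_{\mathcal B}.
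$$
So $\|w_n\|^2\le C(\|v_n\|^2+\|\psi_n\|_{\mathcal B})$ for all $t\ge t_0$, and $\|w_n\|_{B^*}\to0$. Together with local convergence, this proves the last assertion. ∎

**Corollary 5.** *For $\psi\in\mathcal B$ the limits $R(\lambda\pm i0)\psi$ exist as stated in (a), and they are weak-star continuous in $\lambda$. The function $R(\lambda\pm i0)\psi$ is the unique $\phi\in\mathcal D_\lambda$ with $(H-\lambda)\phi=\psi$ and $\xi_\mp(\phi)=0$. For $\lambda$ in a compact interval and small $\varepsilon\ge0$,*
$$
\|R(\lambda\pm i\varepsilon)\psi\|_{\mathcal B^*}\le C\|\psi\|_{\mathcal B}. \tag{24}
$$

*Proof.* Fix a compact interval $I$. There are $C,\varepsilon_0>0$ such that $\|\phi\|_{\mathcal B^*}\le C\|(H-z)\phi\|_{\mathcal B}$ for all outgoing $\phi\in\mathcal D_z$ with $z\in I+i[0,\varepsilon_0]$. Otherwise we could find $z_n\to\lambda\in I$ and outgoing $\phi_n$ with $\|\phi_n\|_{\mathcal B^*}=1$ and $\psi_n\to0$, contradicting Lemma 4.

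Now apply Lemma 4 to $R(\lambda+i\varepsilon_n)\psi$ with $\varepsilon_n\downarrow0$, and then to $R(\lambda_n+i0)\psi$ with $\lambda_n\to\lambda$. A bounded sequence in $\mathcal B^*$ that converges locally also converges weak-star. This proves everything for the upper sign. The lower sign follows from $R(\bar z)\psi=\overline{R(z)\bar\psi}$. ∎

## 6. Proof of (a)–(d)

Write $R_\pm=R(\lambda\pm i0)$ and define
$$
\mathscr F^\pm\psi=\mathscr F^\pm(\lambda)\psi=\pm\frac1{2\pi i}\,\xi_\pm(R_\pm\psi).
$$
By Proposition 2 and Corollary 5, these operators are bounded and are the only ones satisfying (4).

**Eigenfunctions.** Take $\phi\in\mathcal E_\lambda$ and $\tilde\phi=R_\pm\psi$ in (21). This gives $(\phi,\psi)=\langle\xi_\pm(\phi),\mathscr F^\pm\psi\rangle$, that is,
$$
\phi=(\mathscr F^\pm)^*\xi_\pm(\phi)\qquad(\phi\in\mathcal E_\lambda). \tag{25}
$$

Conversely, let $\xi$ be smooth. For $t\ge t_0$, the function $\phi_\lambda^\pm[\xi]$ corresponds to $w=e^{\pm i\theta}b$ with $b$ smooth. By (10) and (11),
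$$
h=(\theta'^2-\kappa^2\mp i\theta''+V+t^{-2}D^*D)w=O(t^{-1-\delta}),
$$
locally uniformly in $\lambda$. Thus $\psi_\lambda^\pm[\xi]\in\mathcal B$, and by dominated convergence it is continuous in $\lambda$ with values in $\mathcal B$.

The right side of (8) therefore lies in $\mathcal E_\lambda$, and by Corollary 5 its amplitude $\xi_\pm$ equals $\xi$. So (25) proves (8). Since $\mathcal E_\lambda$ is closed and $\xi_\pm$ is bounded on it, density gives
$$
(\mathscr F^\pm)^*\xi\in\mathcal E_\lambda,\qquad \xi_\pm\bigl((\mathscr F^\pm)^*\xi\bigr)=\xi\qquad\text{for all }\xi\in\mathfrak h .
$$
Hence $\xi_\pm:\mathcal E_\lambda\to\mathfrak h$ and $(\mathscr F^\pm)^*$ are mutually inverse isomorphisms. In particular $(\mathscr F^\pm)^*$ is bounded below, so $\mathscr F^\pm$ is surjective by the closed range theorem.

To prove (7), note that $\nabla f\cdot\nabla=\partial_t$ and $\Delta f=O(t^{-1})$. By (20), for large $t$,
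$$
r^\nu(A\pm a_0)\phi\simeq-iw'\pm w\simeq\pm2e^{\pm i\theta}b_\pm .
$$
A remainder $u\in B_0^*$ satisfies $T^{-1}\int_T^{2T}\|u\|^2df\to0$, by the identification of spaces in Section 2. Cauchy–Schwarz now gives (7). This proves (b).

**Parseval's identity and the scattering matrix.** The map $S(\lambda):\xi_-(\phi)\mapsto\xi_+(\phi)$, for $\phi\in\mathcal E_\lambda$, is a linear bijection of $\mathfrak h$. It is unitary by Proposition 3.

For $\psi\in\mathcal B$, the eigenfunction $\phi=R_+\psi-R_-\psi$ has amplitudes $\xi_\pm(\phi)=2\pi i\,\mathscr F^\pm\psi$. Hence $\mathscr F^+=S(\lambda)\mathscr F^-$, and this determines $S(\lambda)$ because $\mathscr F^-$ is surjective. Also, (25) gives $R_+-R_-=2\pi i(\mathscr F^\pm)^*\mathscr F^\pm$, which implies (5).

**Continuity.** For smooth $\xi$, formula (21) gives
$$
\langle\xi,\mathscr F^\pm(\lambda)\psi\rangle=(\phi_\lambda^\pm[\xi],\psi)-(\psi_\lambda^\pm[\xi],R_\pm\psi).
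$$
The right side is continuous in $\lambda$ by Corollary 5. By (5), so is $\|\mathscr F^\pm(\lambda)\psi\|$. Thus $\mathscr F^\pm(\lambda)\psi$ is weakly continuous with continuous norm, and hence continuous. Unitarity then gives
$$
\|(S(\lambda')-S(\lambda))\mathscr F^-(\lambda)\psi\|\le\sum_\pm\|(\mathscr F^\pm(\lambda')-\mathscr F^\pm(\lambda))\psi\|,
$$
so $S$ is strongly continuous. This completes (a) and (c).

**Wave operators.** By Stone's formula, (24) and (5), the spectral measure of $\psi\in\mathcal B$ is $\|\mathscr F^\pm(\lambda)\psi\|^2d\lambda$. So $\mathcal F^\pm$ extends to an isometry.

For $\varphi\in C_0^\infty$, Corollary 5 gives $R_\pm(H-\lambda)\varphi=\varphi$. Hence $\mathscr F^\pm(\lambda)(H-\lambda)\varphi=0$. Since $C_0^\infty$ is a core, $\mathcal F^\pm H\subset\Lambda\mathcal F^\pm$. Thus $\mathcal F^\pm$ intertwines the resolvents of $H$ and $\Lambda$, and therefore their spectral projections.

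Let $u$ be orthogonal to the range of $\mathcal F^\pm$. Then $\int_I\langle u(\lambda),\mathscr F^\pm(\lambda)\psi\rangle\,d\lambda=0$ for every interval $I$ and every $\psi\in\mathcal B$. Taking $\psi$ in a countable dense subset of $\mathcal B$, we find $u(\lambda)\perp\operatorname{Ran}\mathscr F^\pm(\lambda)=\mathfrak h$ for almost every $\lambda$. So $u=0$, and $\mathcal F^\pm$ is unitary. The inclusion $\mathcal F^\pm H(\mathcal F^\pm)^{-1}\subset\Lambda$ between self-adjoint operators is an equality. This proves (d). ∎

## 7. Proof of (e)

Boundedness for fixed $r$ follows from (24), interior regularity and the trace theorem.

Let $\psi\in L^2$ have compact support, and let $\phi=R_+\psi$. We must show that $e^{-i\theta}w\to b_+$ in $\mathfrak h$. The lower sign then follows by conjugation. By Proposition 2, $P_Ne^{-i\theta}w\to P_Nb_+$ for every $N$. It therefore suffices to prove
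$$
\|w(t)\|\to\|b_+\|. \tag{26}
$$

Enlarge $t_0$ so that $h=0$ for $t\ge t_0$. By (1) and (9),
$$
t|V'|+|DV|\le Cr|\nabla_xV|\le C(r^{1-\alpha}f^{-2}+t^{-1})\le Ct^{-1/\gamma}.
$$
Use Lemma 1 with
$$
k=\kappa+\zeta,\qquad \zeta=\frac{i\kappa'-V}{2\kappa}.
$$
Here $\operatorname{Im}k=\kappa'/(2\kappa)=O(t^{-1-\delta})$, so the hypothesis of the lemma holds if $t_0$ is large. Since $\zeta\to0$ uniformly, we still have $v\in B_0^*$ and $y\in B^*$. By (10) and (16),
$$
g_1=(\zeta^2-i\zeta')w,\qquad g_2=it^{-1}(D\zeta)w .
$$
Thus $t\|g\|\le Ct^{-1/\gamma}\|w\|$. Since $1/\gamma>\frac12$, we have $tg\in L^2$.

The quantity $X_T=\int_{t_0}^\infty T\mu'\|y\|^2dt$ is finite because $y\in B^*$. Multiply (17) by $T$, and use the identity $T\mu=t\,(T\mu')^{1/2}$ and Cauchy–Schwarz:
$$
X_T\le C\|p(t_0)\|^2+C\|tg\|_{L^2}X_T^{1/2}.
$$
So $X_T$ is bounded. Since $T\mu'\uparrow1$ as $T\to\infty$, we conclude that $v\in L^2$.

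By (15), $\operatorname{Im}\langle w,w'\rangle$ is constant for $t\ge t_0$. Averaging and using (20) shows that the constant is $\|b_+\|^2$. As $w'=ikw+v$,
$$
\|b_+\|^2=(1+o(1))\|w\|^2+\operatorname{Im}\langle w,v\rangle .
$$
Since $v\in L^2$, there are $s_n\in[n,n+1]$ with $\|v(s_n)\|\to0$. The last identity gives $\|w(s_n)\|\to\|b_+\|$.

Finally, $\operatorname{Im}k=\kappa'/(2\kappa)$ implies $(\kappa\|w\|^2)'=2\kappa\operatorname{Re}\langle w,v\rangle$. The oscillation of $\kappa^{1/2}\|w\|$ on $[n,n+1]$ is therefore at most $C\int_n^{n+1}\|v\|\,dt$, which tends to $0$. This proves (26), and completes the proof of the Theorem. ∎
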